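\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ca}{\mathfrak a}
\newcommand{\cb}{\mathfrak b}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fp}{\operatorname*{fp}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{\bf Renormalised multiple zeta values for the Euclidean norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Manchon and Paycha renormalised the multiple zeta functions of $\Z^n$ for the supremum norm and asked for a Euclidean counterpart. We show that their construction works for the Euclidean norm in depth two, and that for even $n$ the values at non-positive even integers are $0$ or $1$. These values extend algebraically to all depths, compatibly with the stuffle relations. The meromorphic continuation itself fails from depth four on in every dimension $n\ge2$, and from depth three on when $n$ is even.

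\section*{Introduction}
A norm on $\R^n$ gives rise to multiple zeta functions
$$\zeta_n(s_1,\ldots,s_k):=\sum_{\substack{x_1,\ldots,x_k\in\Z^n\\ 0<|x_k|<\cdots<|x_1|}}|x_1|^{-s_1}\cdots|x_k|^{-s_k},$$
convergent if $\re(s_1+\cdots+s_j)>nj$ for $1\le j\le k$. For $n=1$ they are $2^k$ times the Euler--Zagier functions, which are meromorphic on $\C^k$ \cite{AET}. Manchon and Paycha \cite{MP} use this continuation and a Birkhoff factorisation to define values at all arguments which obey the stuffle relations and are rational at non-positive integers. They obtain the same result for the supremum norm on $\R^n$, whose spheres carry a polynomial number of lattice points, and leave the Euclidean norm as an open problem.

From now on $n\ge2$, the norm is Euclidean, and $r(m)$ is the number of $x\in\Z^n$ with $|x|^2=m$. The first stuffle relation is then
\begin{equation}\label{stuffle}
\zeta_n(s_1)\zeta_n(s_2)=\zeta_n(s_1,s_2)+\zeta_n(s_2,s_1)+\sum_{m\ge1}r(m)^2m^{-(s_1+s_2)/2}.
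\end{equation}
We prove three results, all unconditional.
\begin{itemize}
\item The function $\zeta_n(s_1,s_2)$ is meromorphic on $\C^2$. For even $n$ it is holomorphic and vanishes at every pair of non-positive even integers other than $(0,0)$ (Theorem \ref{depth2}).
\item There are renormalised values in all depths and at all complex arguments which extend the convergent sums, obey the stuffle relations, and are given in depth $\le2$ by the scheme of \cite{MP}. For even $n$ they are integers at non-positive even arguments (Theorem \ref{character}).
\item If $k\ge4$, or if $k\ge3$ and $n$ is even, then $\zeta_n(s_1,\ldots,s_k)$ has no meromorphic continuation to any half-space $\re(s_1+\cdots+s_k)>-\delta$ with $\delta>0$ (Theorem \ref{nogo}).
\end{itemize}
Thus {\sl for even $n$ the Euclidean multiple zeta function is meromorphic on $\C^k$ if and only if $k\le2$}, and in no dimension $n\ge2$ is it meromorphic in all depths. For odd $n$ we leave open the case $k=3$ and the question of rationality. In depth $\ge3$ the values of Theorem \ref{character} depend on choices.

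The work on renormalisation that we know of, such as \cite{GZ}, \cite{EMSZ} and \cite{CGPZ}, concerns one-dimensional sums, cones and trees. The closest analytic results are those of Hulse, Kuan, Lowry-Duda and Walker \cite{HKLW1}, \cite{HKLW2}, who continue the series $\sum_{h,m}r(m+h)r(m)(m+h)^{-s}h^{-w}$ to $\C^2$. We reduce depth two to this series and read the special values off their spectral expansion.

The obstruction in depth three comes from Estermann's method for Euler products \cite{E}, applied to $\sum r(m)^3m^{-s}$. For odd $n$ no such Euler products are available, and we use instead the fact that the poles of two Dirichlet series add up in their nested sum. Egami and Matsumoto \cite{EM} used sums of poles to obtain a conditional natural boundary for the Goldbach series; see also the survey \cite{M}. We make the argument unconditional in our setting by means of Hartogs series and of a result on the poles of $\sum r(m)^2m^{-s}$ (Proposition \ref{manypoles}), which belongs to the circle of non-cancellation theorems for quotients of $L$-functions, cf.\ \cite{Rg}.

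\section{A RANKIN--SELBERG SERIES}
Let $\N=\{0,1,\ldots\}$, $\nu=n/2$ and $\kappa=\nu-1$, so that $r(m)\ll m^{\kappa+\varepsilon}$. We work with
$$Z(s_1,\ldots,s_k):=\zeta_n(2s_1,\ldots,2s_k)=\sum_{m_1>\cdots>m_k>0}\ \prod_{i=1}^k\frac{r(m_i)}{m_i^{s_i}},\qquad L_j(s):=\sum_{m\ge1}\frac{r(m)^j}{m^s}.$$
The Epstein function $L:=L_1$ is meromorphic, of polynomial growth in vertical strips. Its only pole is a simple one at $\nu$, with residue $\pi^\nu/\Gamma(\nu)$. Moreover $L(0)=-1$ and $L(-d)=0$ for integers $d\ge1$. This section collects the corresponding facts on $L_2$.

The group $\Gamma_0(4)$ has three cusps $\ca=\infty,0,\frac12$. Put $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $y=\im\tau$, and let $E(\tau,w)=y^w+\cdots$ be the Eisenstein series of level one. The function $E^*(\tau,w)=\xi(2w)E(\tau,w)$ is invariant under $w\mapsto1-w$ and holomorphic for $w\ne0,1$. At $w=\frac12+\mu$ its Fourier coefficient of index $h\ge1$ is $2\sqrt y\,K_\mu(2\pi hy)\sum_{ab=h}(a/b)^\mu$. The Eisenstein series of $\Gamma_0(4)$ are given by
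\begin{equation}\label{eis}
\begin{gathered}
E_\infty=\frac{E(4\tau,w)-2^{-w}E(2\tau,w)}{4^w-1},\qquad E_0=\frac{E(\tau,w)-2^{-w}E(2\tau,w)}{4^w-1},\\
E_\infty+E_0+E_{1/2}=2^{-w}E(2\tau,w).
\end{gathered}
\end{equation}
They satisfy $E_\ca(\tau,w)=\sum_\cb\varphi_{\ca\cb}(w)E_\cb(\tau,1-w)$, where
$$\varphi_{\ca\ca}(w)=\frac{2^{1-2w}}{4^w-1}\frac{\xi(2w-1)}{\xi(2w)},\qquad
\varphi_{\ca\cb}(w)=\frac{1-2^{1-2w}}{4^w-1}\frac{\xi(2w-1)}{\xi(2w)}\quad(\ca\ne\cb).$$

The function $F(\tau)=y^\nu|\sum_{m\ge0}r(m)e^{2\pi im\tau}|^2$ is $\Gamma_0(4)$-invariant. At the cusp $\ca$ it reads $y^\nu|\sum_lr_\ca(l)e^{2\pi il\tau}|^2$. Here $r_\infty=r_0=r$, while $r_{1/2}(l)\le r(4l)$ counts the $x\in(\Z+\frac12)^n$ with $|x|^2=l$. Set
$$R_\ca(w):=\sum_{l>0}r_\ca(l)^2l^{-w-\kappa},\qquad {\cal R}_\ca(w):=(4\pi)^{-w-\kappa}\Gamma(w+\kappa)R_\ca(w),$$
so that $R_\infty(w)=R_0(w)=L_2(w+\kappa)$.

\begin{lem}\label{RS}
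The functions ${\cal R}_\ca$ are meromorphic on $\C$, and:
\begin{enumerate}
\item ${\cal R}_\ca(w)=\sum_\cb\varphi_{\ca\cb}(w){\cal R}_\cb(1-w)$.
\item $(4^w-1)\xi(2w){\cal R}_\ca(w)$ has only real poles and is bounded in vertical strips for $|\im w|\ge1$.
\item ${\cal R}_\ca$ has no pole on $\re w=\frac12$. On $]-\infty,\frac12]$ it has at most a simple pole at $w=-\kappa$.
\item $L_2(0)=-1$, and $L_2(-d)=0$ for all integers $d\ge1$.
\end{enumerate}
\end{lem}
\pf We use Zagier's renormalised integral \cite{Z}, \cite{DG}, in which a term $y^\alpha$ in a cuspidal zone $y>Y$ is assigned the integral $-Y^{\alpha-1}/(\alpha-1)$. Unfolding shows that ${\cal R}_\ca(w)$ is the renormalised integral of $FE_\ca(\cdot,w)$. The part of this product which does not decay exponentially at $\cb$ is $r_\cb(0)y^\nu(\delta_{\ca\cb}y^w+\varphi_{\ca\cb}(w)y^{1-w})$. Hence ${\cal R}_\ca(w)$ is the sum of
$$-r_\ca(0)\frac{Y^{w+\kappa}}{w+\kappa}-\sum_\cb r_\cb(0)\varphi_{\ca\cb}(w)\frac{Y^{\nu-w}}{\nu-w}$$
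and of an integral which converges away from the poles of $E_\ca$. This gives the continuation and item 1. Item 2 follows from \eqref{eis}, as $E^*\ll y^A+y^{-A}$ uniformly in the region in question. Since $E(\tau,0)=1$, the series \eqref{eis} are holomorphic on $]-\infty,\frac12]$, as they are on $\re w=\frac12$. This proves item 3. Finally ${\cal R}_\infty$ has residue $-1$ at $-\kappa$, and division by $\Gamma(w+\kappa)$ gives item 4.\eop

\section{NESTED SUMS OF DEPTH TWO}
\subsection{Shifted convolution sums}
For $c\in\N$ and $\re u$ large let
$$W_c(u):=\sum_{m_1>m_2>0}r(m_1)r(m_2)(m_1-m_2)^cm_1^{-u-c}.$$
The first assertion below is contained in \cite{HKLW1}, \cite{HKLW2}. We recall its proof in the form needed for the second.

\begin{prop}\label{Wc}
The function $W_c$ is meromorphic on $\C$. If $n$ is even and $d\ge1$ is an integer, then $W_c$ is holomorphic at $-d$, and $W_c(-d)=0$ for $c\le d$.
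\end{prop}
\pf 1. {\sl The spectral expansion.} Let $\cal E$ be the constant term in the Laurent expansion of $E_\infty+E_0$ at $w=\nu$, which is simply its value if $n\ge3$. Then $V=F-\cal E$ is $O(\log y)$ at the cusps, hence square integrable. Up to its constant Fourier coefficient, $\cal E$ is a linear combination of the $E^*(f\tau,\nu)$ with $f\mid4$.

A product of two Eisenstein series has renormalised integral zero, by the Maass--Selberg relation. Thus $\langle V,E_\ca(\cdot,\frac12+\mu)\rangle={\cal R}_\ca(\frac12-\mu)$ for $\mu\in i\R$. Using \eqref{eis} we write the continuous spectral density of $V$ as
$$\sum_\ca{\cal R}_\ca(\tfrac12-\mu)E_\ca(\tau,\tfrac12+\mu)=\sum_{f\mid4}\Xi_f(\mu)E^*(f\tau,\tfrac12+\mu).$$
The left side is even in $\mu$ by the functional equations, so the meromorphic functions $\Xi_f$ are even. By Lemma \ref{RS} they are holomorphic on $i\R$, and on $[0,\infty[$ they have at most a simple pole at $\nu-\frac12$. Moreover $\Xi_f(it)(1+|t|)^{-1}e^{-\pi|t|/2}$ is square integrable.

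Let $F_h$ be the Fourier coefficient of $F$ of index $h\ge1$. The scalar product of $F$ with the $h$-th Poincar\'e series unfolds to
$$\int_0^\infty F_h(y)e^{-2\pi hy}y^{u+c-\nu-1}dy=\frac{\Gamma(u+c)}{(4\pi)^{u+c}}\sum_{m\ge0}\frac{r(m+h)r(m)}{(m+h)^{u+c}}.$$
We insert $F={\cal E}+V$, apply Parseval's formula to $V$, multiply by $h^c$ and sum over $h$. Put $v=u-\nu+\frac12$ and $g(s)=\Gamma(s+c)\zeta(s)$. From
$$\int_0^\infty K_\mu(2\pi hy)e^{-2\pi hy}y^{v+c-1}dy=\frac{\sqrt\pi\,\Gamma(v+c+\mu)\Gamma(v+c-\mu)}{(4\pi h)^{v+c}\,\Gamma(u+c-\kappa)}$$
we obtain, for $\re u$ large,
\begin{multline}\label{spectral}
\Gamma(u+c)\Gamma(u+c-\kappa)\big(W_c(u)+L(u)\big)=P(2^{-u})g(u)g(u-n+1)\\
+\sum_ja_j\Gamma(v+c+\mu_j)\Gamma(v+c-\mu_j)\Lambda_j(v)+\sum_{f\mid4}b_ff^{-v}I_f(v).
\end{multline}
Here $P$ is a polynomial, the $b_f$ are constants, the $a_j$ are bounded, and
$$I_f(v)=\frac1{2\pi i}\int_{i\R}g(v+\mu)g(v-\mu)\Xi_f(\mu)\,d\mu\qquad(\re v>1).$$
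The index $j$ runs through an orthonormal basis of Maass cusp forms, with parameters $\mu_j\in i\R\,\cup\,]0,\frac12[$ and Fourier coefficients $\rho_j(h)\sqrt yK_{\mu_j}(2\pi hy)$, and $\Lambda_j(v)=\sum_{h\ge1}\rho_j(h)h^{-v}$ is entire.

2. {\sl Continuation.} One has $\rho_j(h)\ll(|\mu_j|+h)^{1/2}e^{\pi|\mu_j|/2}$ \cite[Theorem 3.2]{I}. Hecke's functional equation and convexity then give $\Lambda_j(v)\ll(1+|\mu_j|)^Ae^{\pi|\mu_j|/2}$ on compact sets. The gamma factors decay like $e^{-\pi|\mu_j|}$ up to a power. The sum over $j$ is therefore meromorphic on $\C$, and holomorphic at every $v\in\frac12+\Z$.

The integrand of $I_f$ also decays exponentially. The poles of $g$ are simple. They lie at $1$, at the negative odd integers $\le-c$, and at $0$ if $c=0$. When $\re v$ crosses such a pole $\ell$, the poles $\mu=\pm(\ell-v)$ of the integrand cross $i\R$. A local indentation of the contour continues $I_f$ meromorphically across this line. As $\Xi_f$ is even, the continuation is given for $\re v\notin\Z$ by
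\begin{equation}\label{residual}
I_f(v)=\frac1{2\pi i}\int_{i\R}g(v+\mu)g(v-\mu)\Xi_f(\mu)\,d\mu+2\sum_{\ell>\re v}({\rm Res}_\ell\,g)\,g(2v-\ell)\,\Xi_f(\ell-v).
\end{equation}

3. {\sl The point $u=-d$, for $n$ even.} It corresponds to $v_0=-d-\nu+\frac12\in\frac12+\Z$. We claim that the right side of \eqref{spectral} has at most a simple pole there, and no pole if $c>d$. The sum over $j$ and the integral in \eqref{residual} are holomorphic at $v_0$.

Exactly one of the negative integers $-d$ and $-d-n+1$ is odd, so $g(u)g(u-n+1)$ has at most a simple pole. If $c>d$ there is none: for odd $d$ both factors are holomorphic, and for even $d$ the first one vanishes.

Consider a term of the sum in \eqref{residual}. The factor $\Xi_f(\ell-v)$ has at most a simple pole at $v_0$. This can occur only for $\ell=-d$, which forces $c\le d$. If $\ell$ is odd, then $2v_0-\ell$ is a negative even integer, so $g(2v-\ell)$ is holomorphic. If $\ell=0$, then $c=0$, the factor $g(2v)$ has a simple pole and $\Xi_f(-v)$ has none. The claim follows.

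Since $\kappa\in\N$, the entire function $1/(\Gamma(u+c)\Gamma(u+c-\kappa))$ has a double zero at $-d$ when $c\le d$. Together with $L(-d)=0$ this ends the proof.\eop

\subsection{Meromorphic continuation and trivial zeros}
\begin{thm}\label{depth2}
For every $n\ge2$ the function $\zeta_n(s_1,s_2)$ is meromorphic on $\C^2$. If $n$ is even and $(a,b)\in\N^2\setminus\{(0,0)\}$, it is holomorphic at $(-2a,-2b)$ and
$$\zeta_n(-2a,-2b)=0.$$
At the origin, $\lim_{z\to0}\zeta_n(z,z)=1$ for every $n\ge2$.
\end{thm}
\pf Write $u=s_1+s_2$ and $(s)_c=s(s+1)\cdots(s+c-1)$. For $N\ge1$ let
$$\phi(\lambda)=\lambda^{-s_2}-\sum_{c<N}\frac{(s_2)_c}{c!}(1-\lambda)^c\quad(0<\lambda<1),\qquad\phi(\lambda)=0\quad(\lambda\ge1).$$
This function is continuous. By induction on $N$ its Mellin transform is
$$\frac1{w-s_2}-\sum_{c<N}\frac{(s_2)_c}{(w)_{c+1}}=\frac{(s_2)_N}{(w)_N(w-s_2)}.$$
Suppose first that $\re s_1,\re s_2>\nu$. We have $m_1^{-s_1}m_2^{-s_2}=m_1^{-u}\lambda^{-s_2}$ with $\lambda=m_2/m_1$. Apply Mellin inversion to $\phi$ on a line $\re s_2<\re w<\re u-\nu$, sum over $m_1,m_2$, and move the line to $\re w=C>\re u-\nu$. For $N$ large this yields
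\begin{multline}\label{reduction}
Z(s_1,s_2)=\sum_{c<N}\frac{(s_2)_c}{c!}W_c(u)+\frac{\pi^\nu}{\Gamma(\nu)}\frac{(s_2)_N\,L(u-\nu)}{(u-\nu)_N(s_1-\nu)}\\
+\frac{(s_2)_N}{2\pi i}\int_{\re w=C}\frac{L(u-w)L(w)}{(w)_N(w-s_2)}\,dw.
\end{multline}
Given a large ball in $\C^2$, choose $C$ larger than $\nu$, $\re s_2$ and $\re u$ on it, and then $N$ large. By the polynomial growth of $L$ the integral is holomorphic on the ball. So $Z$ is meromorphic there by Proposition \ref{Wc}.

Let $n$ be even, $d=a+b\ge1$ and $N>b$. As $L(-d-\nu)=0$, every term of \eqref{reduction} is holomorphic at $(-a,-b)$. The terms with $c\le b$ vanish there because $W_c(-d)=0$, and the others because $(-b)_c=0$ for $c>b$. Finally $2Z(z,z)=L(z)^2-L_2(2z)\to2$ by Lemma \ref{RS}.\eop

\section{RENORMALISED EUCLIDEAN MULTIPLE ZETA VALUES}
Consider letters $[j,s]$ with $j\ge1$ an integer and $s\in\C$, standing for the sequences $r(m)^jm^{-s}$. The product of radial symbols of \cite{MP} becomes $[j,s]\bullet[j',s']=[j+j',s+s']$. Let $\cal H$ be the complex span of the words in these letters, with the stuffle product
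$$aw\star bw'=a(w\star bw')+b(aw\star w')+(a\bullet b)(w\star w').$$
We grade $\cal H$ by giving $[j,s]$ the degree $j$. The {\sl excess\/} of a word is the sum of the numbers $\re s-j\nu$ over its letters. Let $\cal C$ be spanned by the words whose non-empty prefixes all have positive excess. This is a subalgebra. On it the nested sums $\sum_{m_1>\cdots>m_k>0}\prod_ir(m_i)^{j_i}m_i^{-s_i}$ converge absolutely and define a character.

In degree $\le2$, Lemma \ref{RS} and Theorem \ref{depth2} allow us to apply Riesz regularisation and Birkhoff factorisation as in \cite{MP}. Denote by $\fp$ the constant term and by $\rm pp$ the polar part at $z=0$. The result is
\begin{equation}\label{birkhoff}
\begin{split}
\psi([j,s])&=\fp_{z=0}L_j(s+z)\qquad(j=1,2),\\
\psi([1,s_1][1,s_2])&=\fp_{z=0}\Big(Z(s_1+z,s_2+z)-{\rm pp}\big(L(s_1+z)\big)L(s_2+z)\Big).
\end{split}
\end{equation}
The twist by Hoffman's isomorphism used in \cite{MP} would add $\frac12L_2(s_1+s_2+2z)-\frac12L_2(s_1+s_2+z)$, whose constant term is zero. The counterterm occurs only on the line $s_1=\nu$, which is polar for $Z$ by \eqref{reduction}. Hence \eqref{birkhoff} agrees with the meromorphic continuation wherever the latter is holomorphic.

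\begin{thm}\label{character}
For every $n\ge2$ there is a character $\psi:({\cal H},\star)\to\C$ which is the nested sum on $\cal C$ and is given by \eqref{birkhoff} in degree $\le2$. For even $n$ it can be chosen so that the renormalised values
$\zeta_n^{\rm ren}(s_1,\ldots,s_k):=\psi([1,\frac{s_1}2]\cdots[1,\frac{s_k}2])$ satisfy, for all $a_i\in\N$,
$$\zeta_n^{\rm ren}(-2a_1,\ldots,-2a_k)=\begin{cases}(-1)^k&\text{if }a_1=\cdots=a_k=0,\\0&\text{otherwise.}\end{cases}$$
\end{thm}
\pf Put $f_i=L(s_i+z)$. By \eqref{stuffle}, the functional \eqref{birkhoff} takes on $[1,s_1]\star[1,s_2]$ the value
$$\fp_{z=0}\big(f_1f_2-{\rm pp}(f_1)f_2-{\rm pp}(f_2)f_1\big)=\fp_{z=0}\big((f_1-{\rm pp}f_1)(f_2-{\rm pp}f_2)\big)=\fp_{z=0}f_1\cdot\fp_{z=0}f_2.$$
So it is multiplicative in degree $\le2$.

Let ${\cal H}^-$ be the subalgebra spanned by the words with all $s_i\in-\N$. Send such a word of length $k$ to $(-1)^k$ if all its $s_i$ vanish, and to $0$ otherwise. The recursion for $\star$ shows that this is a character $\psi^-$. For even $n$ it agrees with \eqref{birkhoff} in degree $\le2$, by Lemma \ref{RS} and Theorem \ref{depth2}.

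Let ${\cal N}\supset{\cal H}^-$ be the subalgebra spanned by the words whose suffixes all have excess $\le0$. Cutting a word after the longest prefix of minimal excess writes it uniquely as $w'w''$ with $w'\in\cal N$ and $w''\in\cal C$. The product $w'\star w''$ contains $w'w''$ once. In each of its other terms, either the minimal excess of a prefix is larger, or it is the same and the cut comes earlier. Only finitely many words arise by permuting and merging given letters. By triangularity, $\star:{\cal N}\otimes{\cal C}\to\cal H$ is an isomorphism of algebras.

The space of indecomposables therefore splits as $Q{\cal H}=Q{\cal N}\oplus Q{\cal C}$. Both $\cal H$ and ${\cal H}^-$ are polynomial algebras on their Lyndon words \cite{H}, so $Q{\cal H}^-$ embeds in $Q\cal N$. Choose homogeneous elements of $\cal C$ and of ${\cal H}^-$ lifting bases of $Q\cal C$ and $Q{\cal H}^-$; they generate these two subalgebras. Complete them to a homogeneous lift of a basis of $Q\cal H$, which generates $\cal H$ freely.

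Define $\psi$ by the nested sum on the generators in $\cal C$, by \eqref{birkhoff} on those of degree $\le2$, by $\psi^-$ on those in ${\cal H}^-$ if $n$ is even, and by $0$ on the others. These prescriptions agree where they overlap, and the resulting character has the required properties.\eop

\section{OBSTRUCTIONS IN HIGHER DEPTH}
\subsection{The series of cubes in even dimension}
Let $\chi_4$ be the non-trivial character modulo $4$. In this paragraph $p$ denotes an odd prime and $\epsilon$ a symbol with $\epsilon^2=1$. Successive approximation writes any $h\in1+X\Z[\epsilon,X]$ as a formal product
$$h=\prod_{j\ge1}(1-X^j)^{-e_j}(1-\epsilon X^j)^{-e'_j},\qquad e_j,e'_j\in\Z.$$
For odd $j$, the sum $\sum_{d\mid j}de_d$ is the mean over $\epsilon=\pm1$ of the coefficient of $X^j$ in $X\partial_X\log h$. For every odd prime $j$ we find
\begin{equation}\label{exponents}
\begin{aligned}
e_j&>0&&\text{if }h=1+2X\text{ or }h=1+2(1+\epsilon)X+\epsilon X^2,\\
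e_j&=0&&\text{if }h=1+2\epsilon X\text{ or }h\in\Z[X^2].
\end{aligned}
\end{equation}
Indeed, in the first line $2+je_j$ equals $2^j$ and $\frac12((2+\sqrt3)^j+(2-\sqrt3)^j)$ respectively. The next lemma is Estermann's argument \cite{E}.

\begin{lem}\label{estermann}
Let $h_p(v)=h(\chi_4(p),p^{-v})+O(p^{-1-\min(1,\re v)})$ be holomorphic on $\re v>0$. Then $\prod_ph_p$ is meromorphic on $\re v>0$. Its pole order at $v=1/j$ is at most $e_j$, with equality if no $h_p$ vanishes there.
\end{lem}
\pf Divide the product by $\prod_{i\le J}\big((1-2^{-iv})\zeta(iv)\big)^{e_i}L(iv,\chi_4)^{e'_i}$. The quotient converges absolutely for $\re v>1/(J+1)$ and vanishes only where some $h_p$ does. Now use that $\zeta$ and $L(\cdot,\chi_4)$ have no positive real zeros.\eop

\begin{prop}\label{cubes}
For even $n$, the function $L_3$ is meromorphic on $\re s>2\kappa$ and has a pole at $2\kappa+1/j$ for every large prime $j$.
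\end{prop}
\pf The series $\sum r(m)e^{2\pi im\tau}$ is a modular form of weight $\nu$, level $4$ and character $\chi=\chi_4^\nu$. Write it as an Eisenstein series plus cusp forms which are eigenforms of the odd Hecke operators. For odd $m$ put $\lambda_0(m)=\sum_{d\mid m}\chi(m/d)d^\kappa$. Then
$$r(2^em)=(\alpha_e+\beta\chi(m))\lambda_0(m)+\sum_f\alpha_{f,e}\lambda_f(m),$$
where the $\lambda_f$ are cuspidal Hecke eigenvalues, and the sequences $\alpha_e$, $\alpha_{f,e}$ satisfy linear recurrences coming from the operator $U_2$. If $\nu$ is even or $\nu=1$, we take $\beta=0$, and the $\alpha_e$ are not all zero. If $\nu\ge3$ is odd, then $\alpha_e=\alpha2^{e\kappa}$, and $\beta\ne0$ because $r(0)\ne0$. Cusp forms occur only for $\kappa\ge4$.

Hence $L_3(s)$ is a finite combination, with coefficients rational in $2^{-s}$, of Euler products $\sum_{m\ \rm odd}(\omega\lambda\lambda'\lambda'')(m)m^{-s}$. Here $\omega\in\{1,\chi\}$, and $\lambda,\lambda',\lambda''$ are taken among $\lambda_0$ and the $\lambda_f$. Put $v=s-2\kappa$, $X=p^{-v}$ and $\eta=\chi(p)p^{-\kappa}$, so that $\lambda_0(p^i)=p^{i\kappa}(1+\eta+\cdots+\eta^i)$. We examine the products at $v=1/j$ for large primes $j$. A non-zero meromorphic function on $\C$ has neither a zero nor a pole at these points, so such factors may be ignored.

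1. {\sl Three factors $\lambda_0$.} With $Y=\omega\chi(p)X$, the Euler factor is
$$\frac{1+2(1+\eta)Y+\eta Y^2}{(1-\eta^{-1}Y)(1-Y)(1-\eta Y)(1-\eta^2Y)}.$$
The denominators give Dirichlet $L$-functions. For $n=2$ only $\omega=1$ occurs, and the numerator is $1+2(1+\epsilon)X+\epsilon X^2$ with $\epsilon=\chi_4(p)$. For $n\ge4$ and $\omega=\chi$ it is $1+2X+O(p^{-1}|X|)$. In both cases it is positive for $v>0$, so Lemma \ref{estermann} and \eqref{exponents} give a pole at $1/j$. The coefficient of this Euler product in $L_3$ is $\sum_e\alpha_e^32^{-es}$ if $\beta=0$, and $\sum_e\beta(3\alpha^24^{e\kappa}+\beta^2)2^{-es}$ otherwise. It is not identically zero. For $n\ge4$ and $\omega\ne\chi$ we have $h=1+2\epsilon X$, and there is no pole.

2. {\sl Two factors $\lambda_0$.} Put $Y=\omega(p)X$ and $H(Y)=1-\lambda_f(p)Y+\eta^{-1}Y^2$. By Deligne's theorem the inverse roots of $H$ have modulus $p^{\kappa/2}$. For $\re v>0$ the Euler factor is therefore
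$$\frac1{(1-\eta)^2}\Big(\frac1{H(Y)}-\frac{2\eta}{H(\eta Y)}+\frac{\eta^2}{H(\eta^2Y)}\Big)=\frac{1-2X^2+O(p^{-\kappa/2})}{H(Y)},$$
with a holomorphic numerator. The denominators give a Hecke $L$-function. By Lemma \ref{estermann} and \eqref{exponents} there is no pole at $1/j$.

3. {\sl One factor $\lambda_0$.} Again put $Y=\omega(p)X$. We have
$$\sum_i\lambda_f(p^i)\lambda_{f'}(p^i)p^{-i\kappa}Y^i=\frac{1-Y^2}{K(Y)},$$
where the Rankin--Selberg polynomial $K$ has its roots on the unit circle. The Euler factor is
$$\frac1{1-\eta}\Big(\frac{1-Y^2}{K(Y)}-\eta\frac{1-\eta^2Y^2}{K(\eta Y)}\Big)=\frac{1-X^2+O(p^{-\kappa})}{K(Y)}.$$
Rankin--Selberg $L$-functions being meromorphic on $\C$, we conclude as in the previous case.

4. {\sl No factor $\lambda_0$.} The series converges absolutely for $\re s>1+3\kappa/2$, hence for $\re v>0$.

Thus exactly one term of $L_3$ has a pole at $v=1/j$.\eop

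\subsection{Sums of poles}
\begin{lem}\label{hartogs}
Let $D(s)=\sum a(m)m^{-s}$ and $D'(s)=\sum a'(m)m^{-s}$ be two Dirichlet series which converge in some half-plane and are meromorphic on $\C$. Suppose that
$$G(s,s')=\sum_{m>m'>0}a(m)a'(m')m^{-s}{m'}^{-s'}$$
continues meromorphically to $\re(s+s')>0$. Then there is a holomorphic function $q\not\equiv0$ on $\Pi=\{\re u>0\}$ such that $q(u)D'(u-\rho)$ is holomorphic on $\Pi$ for every pole $\rho$ of $D$.
\end{lem}
\pf Let both series converge absolutely for $\re s>A>0$, and put $u=s+s'$. Suppose that $\re u>2A$. If $\re s>A$, the series $G$ converges absolutely. If $\re s'>A$, so does the sum $G'$ over $m\le m'$, and $G=D(s)D'(s')-G'$.

Let $e(s)$ be an entire function whose zeros are exactly the poles of $D$, with the same orders. Then $H(s,u)=e(s)G(s,u-s)$ is meromorphic on $\C\times\Pi$ and holomorphic for $\re u>2A$. For each pole $\rho$ of $D$, the function $H(\rho,u)$ is a non-zero multiple of $D'(u-\rho)$.

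The set $\Sigma$ of those $u$ for which $(0,u)$ lies in the polar set of $H$ is closed and discrete in $\Pi$. Expand $H=\sum_jH_j(u)s^j$ for $u\in\Pi\setminus\Sigma$. On this connected set the subharmonic functions $j^{-1}\log|H_j|$, $j\ge1$, are locally uniformly bounded above. They tend to $-\infty$ locally uniformly for $\re u>2A$. The sub-mean value inequality propagates this along chains of discs to all of $\Pi\setminus\Sigma$. So $H$ is holomorphic on $\C\times(\Pi\setminus\Sigma)$.

The polar divisor of $H$ thus consists of lines $u=u_0\in\Sigma$, each with finite multiplicity. Weierstrass' theorem provides $q$ such that $q(u)H(s,u)$ is holomorphic. Now put $s=\rho$.\eop

\subsection{The poles of the series of squares}
By Lemma \ref{RS}, the non-real poles of $L_2$ lie in the strip $\kappa\le\re s<\kappa+\frac12$. Call them {\sl sparse\/} if they lie on finitely many vertical lines and if their number in $t\le\im s\le t+1$, counted with multiplicity, is bounded independently of $t$.

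\begin{prop}\label{manypoles}
For $n\ge3$ the non-real poles of $L_2$ are not sparse.
\end{prop}
\pf We suppose that they are, and compare two estimates for a mean square. Write $w=\sigma+it$.

1. {\sl The dual series.} Set $D_1(w)=(1-4^{-w})R_\infty(w)$ and
$$D_2(w)=16^{-w}\frac{\zeta(2w)}{\zeta(2w-1)}\big(R_\infty(w)+(1-2^{2w-1})R_{1/2}(w)\big).$$
These are ordinary Dirichlet series $D_i(w)=\sum b_i(m)m^{-w}$, and $b_i(m)\ll m^{\kappa+\varepsilon}$ because $\kappa\ge\frac12$. The functional equation of Lemma \ref{RS} reads
$$D_1(1-w)=\gamma(w)D_2(w),\qquad\gamma(w)=\sqrt\pi\Big(\frac2\pi\Big)^{2w}\frac{\Gamma(w)\Gamma(w+\kappa)}{\Gamma(w-\frac12)\Gamma(\nu-w)}.$$
In vertical strips $|\gamma(w)|\asymp t^{2\sigma-1/2}$ for $t\ge1$. Since $D_1(1-\nu)=4^\kappa-1\ne0$ and $\gamma(\nu)=0$, {\sl the function $D_2$ has a pole at $\nu$.}

By Lemma \ref{RS}, the poles $\rho$ of $D_2$ in the upper half-plane are zeros of $\xi(2-2w)$, so that $\frac12<\re\rho<1$. Each gives a pole $\nu-\rho$ of $L_2$ of the same order. By sparseness we can fix $\sigma_1\in\,]\frac12,1[$ with $\sigma_1>\sup\re\rho$. In particular $\sigma_1<\kappa+\frac12$.

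Put $A=\nu+1$. Let $B$ be the Blaschke product of the half-plane $\sigma>-A-1$ whose zeros are these $\rho$, with multiplicities. If $\rho^*$ is the reflection of $\rho$ in the boundary line, then
$$|B(w)|^2=\prod_\rho\Big(1-\frac{4(\sigma+A+1)(\re\rho+A+1)}{|w-\rho^*|^2}\Big)\le1.$$
Sparseness shows that the product converges and that $|B|\gg1$ for $\sigma_1\le\sigma\le A$.

The function $BD_2$ is holomorphic in the half-strip $|\sigma|\le A$, $t\ge1$, and polynomially bounded on its sides. There are arbitrarily high horizontal segments across the half-strip on which $1/\zeta(2-2w)$ is polynomially bounded \cite[Theorem 9.7]{T}. On these $BD_2\ll e^{Ct}$, by Lemma \ref{RS}. By the Phragm\'en--Lindel\"of principle, $BD_2$ is polynomially bounded in the half-strip. Hence so is $D_2$ for $\sigma\ge\sigma_1$.

2. {\sl An upper bound.} Let $\varepsilon>0$ be small and $T$ large. Set
$$\alpha=\kappa+\tfrac12+\varepsilon\le\nu,\qquad\eta=\frac1{2n},\qquad X=T^{1-\eta},\qquad M=T^{1+\eta}.$$
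Then $M^{\alpha-1/2}\le X^\alpha$. Define
$$P(w)=\sum_{m\le X}b_2(m)m^{-w},\qquad Q(w)=\gamma(w)^{-1}\sum_{m\le M}b_1(m)m^{w-1},$$
and write $\|f\|_\sigma^2=T^{-1}\int_{T/4}^{4T}|f(\sigma+it)|^2dt$. The mean value theorem \cite{MV} states that $\|\sum c_mm^{-w}\|_0^2\ll\sum|c_m|^2(1+m/T)$. As $X\le T\le M$ and $XM=T^2$, it gives
\begin{align*}
\|P\|_\sigma&\ll X^{\alpha-\sigma}\quad(\sigma=-A,\sigma_1),&\|D_2-P\|_A&\ll X^{\alpha-A},\\
\|Q\|_\sigma&\ll X^{-\sigma}M^{\alpha-1/2}\quad(\sigma=\sigma_1,A),&\|D_2-Q\|_{-A}&\ll X^{A}M^{\alpha-1/2}.
\end{align*}
So the holomorphic function $f=X^wB\cdot(D_2-P-Q)$ satisfies $\|f\|_{\pm A}\ll X^\alpha$.

For $w_0=\sigma_1+it_0$ with $T/2\le t_0\le2T$, apply Cauchy's formula with the kernel $e^{(w-w_0)^2}/(w-w_0)$ on the rectangle $|\sigma|\le A$, $T/4\le t\le4T$. The horizontal sides are negligible, so
$$|f(w_0)|\ll1+\sum_\pm\int_{T/4}^{4T}|f(\pm A+it)|e^{-(t-t_0)^2}dt.$$
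We take mean squares and use $|B(w_0)|\gg1$ to obtain
\begin{equation}\label{upper}
\frac1T\int_{T/2}^{2T}|D_2(\sigma_1+it)|^2dt\ll X^{2(\alpha-\sigma_1)}.
\end{equation}

3. {\sl A lower bound.} We argue in the manner of Ramachandra \cite{Ra}. Put $U=T^{1-\varepsilon}$, $Y=T^{1-2\varepsilon}$ and $S=\sum_{m\le Y}|b_2(m)|^2m^{-2\sigma_1}$, and consider
$$J=\frac1i\int_{\sigma_1+iT/2}^{\sigma_1+2iT}D_2(w)\Big(\sum_{m\le Y}\overline{b_2(m)}m^{w-2\sigma_1}\Big)e^{(w-iT)^2/U^2}dw.$$
By polynomial growth, we may move the segment to $\sigma=A$ and extend it to the whole line with an error $O(1)$. There we integrate term by term, using
$$\frac1i\int_{\sigma=A}x^we^{(w-iT)^2/U^2}dw=\sqrt\pi\,Ux^{iT}e^{-U^2(\log x)^2/4}.$$
For $m\le Y$ and $m'\ne m$ we have $U|\log(m/m')|\ge T^\varepsilon/2$, so the off-diagonal terms are negligible and $J=\sqrt\pi\,US+O(1)$. On the other hand, the Cauchy--Schwarz inequality, the mean value theorem and \eqref{upper} give $J\ll TX^{\alpha-\sigma_1}S^{1/2}$. Hence
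$$S^{1/2}\ll T^{\varepsilon+(1-\eta)(\kappa+1/2+\varepsilon-\sigma_1)}.$$
The numbers $\eta$ and $\kappa+\frac12-\sigma_1$ are positive and independent of $\varepsilon$. For small $\varepsilon$ we therefore get $S^{1/2}\ll Y^{\kappa+1/2-\sigma_1-\delta}$ with some $\delta>0$. It follows that
$$\sum_{m\le Y}|b_2(m)|\ll S^{1/2}Y^{\sigma_1+1/2}\ll Y^{\nu-\delta}$$
for all large $Y$. This contradicts the pole of $D_2$ at $\nu$.\eop

\subsection{Failure of meromorphic continuation}
\begin{thm}\label{nogo}
Let $n\ge2$ and $\delta>0$. Suppose that $k\ge4$, or that $k\ge3$ and $n$ is even. Then $\zeta_n(s_1,\ldots,s_k)$ has no meromorphic continuation to the half-space $\re(s_1+\cdots+s_k)>-\delta$.
\end{thm}
\pf Suppose that $Z$ continues to such a half-space in depth $k$. For $\re s_1>0$ and $\re s_2,\ldots,\re s_k>n$, the difference $L(s_1)Z(s_2,\ldots,s_k)-Z(s_1,\ldots,s_k)$ is the absolutely convergent sum over $m_1\le m_2$, $m_2>\cdots>m_k$. So the restriction of $(s_1-\nu)Z$ to $s_1=\nu$ continues a non-zero multiple of $Z(s_2,\ldots,s_k)$. It thus suffices to treat $k=3$ with $n$ even, and $k=4$ with $n\ge3$.

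Let $k=3$ and $n$ be even. Newton's identity
$$6Z(s,s,s)=L(s)^3-3L(s)L_2(2s)+2L_3(3s)$$
makes $L_3$ meromorphic near $2\kappa\ge0$. But its poles accumulate at this point, by Proposition \ref{cubes}.

Let $k=4$ and $n\ge3$. For $\re\alpha,\re\beta>\nu$, the function $G(s,s')=Z(\alpha,s-\alpha,s'-\beta,\beta)$ has the form required in Lemma \ref{hartogs}, with
$$a(m)=r(m)m^\alpha\sum_{l>m}r(l)l^{-\alpha},\qquad a'(m)=r(m)m^\beta\sum_{0<l<m}r(l)l^{-\beta}.$$
The series $D(s)=Z(\alpha,s-\alpha)$ and $D'(s)=Z(s-\beta,\beta)$ are meromorphic by Theorem \ref{depth2}. If $L_2$ has a pole of order $\ell$ at $\rho$, then \eqref{stuffle} shows that $Z(s_1,s_2)$ has a pole of order at least $\ell$ along the line $s_1+s_2=\rho$. For $\alpha,\beta$ outside a countable set, every pole of $L_2$ is therefore a pole of $D$ and of $D'$, of at least the same order.

Lemma \ref{hartogs} now gives a holomorphic function $q\not\equiv0$ on $\re u>0$ with the following property: for any two non-real poles $\rho,\rho'$ of $L_2$, it vanishes at $\bar\rho+\rho'$ to at least the order of $\rho'$. If $|\im(\rho-\rho')|\le1$, this point lies in the rectangle $2\kappa\le\re u\le2\kappa+1$, $|\im u|\le1$. As $\kappa>0$, the function $q$ has finitely many zeros there. Taking $\rho'=\rho$ shows that $\re\rho$ takes finitely many values. Fixing $\rho$ and varying $\rho'$ bounds the number of poles in a band of height one. So the non-real poles of $L_2$ are sparse, contrary to Proposition \ref{manypoles}.\eop

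The construction of \cite{MP} uses the continuation only along lines. It fails in this weaker form too.

\begin{cor}
For $n$ and $k$ as in Theorem \ref{nogo}, there is a point $s\in\C^k$ such that the Riesz regularised sum $z\mapsto\zeta_n(s_1+z,\ldots,s_k+z)$ has no meromorphic continuation to $\re z>0$.
\end{cor}
\pf Otherwise, by translation of $s$, all these functions would be meromorphic on $\C$. Rothstein's theorem \cite{Ro} states that if $f$ is holomorphic on a polydisc $\Delta\times\Delta'\subset\C^{k-1}\times\C$ and each $f(a,\cdot)$ is meromorphic on $\C$, then $f$ is meromorphic on $\Delta\times\C$. Apply it to $\zeta_n(a_1+z,\ldots,a_{k-1}+z,z)$, with $\Delta$ arbitrarily large and $\Delta'$ far to the right. Then $\zeta_n$ is meromorphic on $\C^k$, against Theorem \ref{nogo}.\eop

\end{document}
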